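\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\proj{\mathbb{P}}
\def\Oh{{\mathcal O}}
\def\mF{{\mathcal F}}
\def\mJ{{\mathcal J}}
\def\mL{{\mathcal L}}
\def\Hdr{H_{\rm dR}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Effective de Rham Cohomology -- Sharp and\\ Dimension-Free Exponents in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scheiblechner showed that polynomial differential forms of degree $(pD)^{\Oh(pm)}$ suffice for the $p$-th de Rham cohomology of a smooth affine variety of dimension $m$ and degree $D$. We lower this bound to $(8m+3)D^{m+1}$, for all $p$ and in arbitrary codimension, and we show that the exponent $m+1$ is optimal. We also prove that for fixed $p$ the exponent stays bounded as the dimension grows: if $p<m$, then degree $\Oh(m^2)D^{p+3-(p+1)/m}$ suffices, whereas an exponent of at least $p+2$ is necessary.
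\end{abstract}

\section{Introduction}
By a theorem of Grothendieck~\cite{gro}, every complex cohomology class of a smooth closed variety $X\subseteq\C^n$ contains the restriction of a form
$$
\omega=\sum_{|I|=p}\omega_I\,\ud z_I,\qquad \omega_I\in\C[z_1,\ldots,z_n].
$$
We put $\deg\omega:=p+\max_I\deg\omega_I$, and we write $\deg(\Hdr^p(X))$ for the least integer $d\ge0$ such that each class in $\Hdr^p(X)$ has a representative of degree at most $d$. This paper asks how large this number can be when the dimension $m$ and the degree $D$ of $X$ are given.

\subsection{Motivation}
A degree bound confines the search for representatives of the cohomology to a finite dimensional space of forms, and its size governs the cost of the resulting linear algebra. Such bounds are also needed to write down Gauss-Manin connections explicitly, a problem suggested by the solution of the infinitesimal Hilbert 16th problem~\cite{bny}. Both applications are discussed in~\cite{sch}. For the Nullstellensatz on $X$ the optimal order of magnitude is a B\'ezout number~\cite{jel}, and one would like an equally precise answer for Grothendieck's theorem.

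\subsection{Known Cases}
The closest earlier result is the main theorem of Scheiblechner~\cite{sch}:
\begin{equation}\label{eq:old}
\deg(\Hdr^p(X))\le 2^{2pm+6m+2}p^{2pm+6m+1}D^{4pm+10m+1}+D^{m+1}.
\end{equation}
We know of no better published bound for general $X$ and $p\ge1$. It was preceded by the bound $D^{\Oh(pn)}$ for hypersurfaces~\cite{schH}. Both rest on the pole order theorem of Deligne and Dimca~\cite{dd} for hypersurface complements.

More is known in two cases. If the projective closure of $X$ is smooth, there is a bound linear in $D$~\cite{schP}. For $p=0$, the bound $(n+1)D^2/4$ is derived in~\cite{sch} from~\cite{kol}, and the exponent 2 is shown to be optimal.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $X\subseteq\A^n$ be a smooth closed variety of dimension $m\ge1$ and degree $D$ over an algebraically closed field of characteristic zero.
\begin{enumerate}[(i)]
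\item For all $p$ we have
$$
\deg(\Hdr^p(X))\le(8m+3)\,D^{m+1}.
$$
\item For $p<m$ we have
$$
\deg(\Hdr^p(X))\le16(m+2)^2\,D^{\,p+3-\frac{p+1}{m}}.
$$
\end{enumerate}
\end{theorem}

These bounds should be compared with the following examples.

\begin{proposition}\label{prop:lower}
For $m\ge1$, $0\le p\le m$, and $d\ge2$ there is a smooth closed complex variety $X$ of pure dimension $m$ and degree at most $6d$ with
$$
\deg(\Hdr^p(X))\ge d^{\,\min\{p+2,\,m+1\}}.
$$
\end{proposition}

\begin{remark}
\begin{enumerate}[(i)]
\item For $D\ge12$, the worst case for the whole cohomology of an $m$-dimensional variety of degree at most $D$ thus lies between $\lfloor D/6\rfloor^{m+1}$ and $(8m+3)D^{m+1}$. The exponent $m+1$ is optimal for both $p=m$ and $p=m-1$.
\item For fixed $p$ our bound is polynomial in $m$ and $D$, while~\eqref{eq:old} is exponential in $m$.
\item For $1\le p\le m-2$ we do not determine the optimal exponent. It is at least $p+2$ and strictly less than $p+3$. We expect the value $p+2$. The topological part of our proof (Theorem~\ref{thm:extension}) attains it, and the only loss occurs in Proposition~\ref{prop:outside}.
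\end{enumerate}
\end{remark}

\subsection{Proof Ideas}
The proof has three steps. We extend a class from $X$ to a tube around $X$ of radius about $|x|^{1-L}$. We then bound equations of $X$ from below outside this tube. Finally, we convert this estimate into a degree bound.

For $L=D^{m+1}$ the tube retracts onto $X$, which leads to part (i). For part (ii) we show that $p$-dimensional classes extend already for $L=D^{p+2}$, although the tube need no longer retract. Moving classes off a subvariety goes back to Barth~\cite{barth}, and as in the work of Fulton and Lazarsfeld~\cite{fl} we pass to a diagonal. By descent, the obstructions live near the diagonals of the powers $X^\ell$ with $\ell\le p+2$. On the blow-up of such a diagonal they are computed by a perverse sheaf, so that loci of high codimension can be ignored. Loci of low codimension are controlled by the intersection argument of Ein and Lazarsfeld~\cite{el}.

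In the second step we use the Chow equations, whose role in \L{}ojasiewicz inequalities is well known~\cite{jks,kol}. We combine them with the device of Waldschmidt and Skoda~\cite{wal,sko}, which trades high multiplicity for low degree.

In the third step we represent the class by an Alexander dual cycle outside the tube and integrate a Cauchy-Fantappi\`e kernel~\cite{leray} over it. The kernel is built from a Hefer decomposition, as in division formulas~\cite{ber}. Truncating the Taylor series of the integral yields the polynomial form.

\section{Preliminaries}
\subsection{Basic Notations and Facts}\label{ss:basics}
Varieties are reduced and may be reducible. The dimension is the maximum, and the degree is the sum, of those of the components. We work over $\C$ until \S\ref{se:proof}, and cohomology has complex coefficients. We write $\br z:=(1+|z|^2)^{1/2}$ and $B(z,r)$ for the open Euclidean ball. The letters $c,C$ denote positive constants that may depend on $X$ and on all other fixed data. They never enter the degree bounds.

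For an integer $L\ge1$ and $0<\eps<1$ we define the \emph{tube}
$$
U(L,\eps):=\bigcup_{x\in X}B\big(x,\eps\br x^{1-L}\big).
$$
It is an open semialgebraic neighborhood of $X$ in $\C^n$.

We need two facts about multiplier ideals~\cite[\S\S1.8, 9.3, 9.4]{laz}. Let $\mathfrak a\ne0$ be an ideal sheaf on $\proj^n$ with local generators $a_i$. The ideal $\mJ(\mathfrak a^\lambda)$ consists of those $h$ for which $|h|^2(\sum|a_i|^2)^{-\lambda}$ is locally integrable. If $\mathfrak a(D)$ is globally generated and $d\ge1$ is an integer, then $\mJ(\mathfrak a^{d/D})(j)$ has no higher cohomology for $j\ge d-n$ by Nadel's vanishing theorem. By Mumford's regularity theorem, $\mJ(\mathfrak a^{d/D})(d)$ is therefore globally generated.

\subsection{Topological Tools}\label{ss:top}
\paragraph{Perverse sheaves.}
If $j$ is the inclusion of the complement of a Cartier divisor, then $j_!$ and $Rj_*$ preserve perverse sheaves. The restriction of a perverse sheaf to a Cartier divisor lies in perverse degrees $-1$ and $0$~\cite[4.1.3, 4.1.10]{bbd}. A complex in perverse degrees $\ge0$ whose support has dimension $\le s$ has no cohomology sheaves in degrees $<-s$. Consequently, if $\mF[N]$ is perverse on $V$, and $V_0\subseteq V$ is the support of an effective Cartier divisor, then
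\begin{equation}\label{eq:perverse}
H^a(V_0,\mF|_{V_0})=0\quad\text{for}\quad a<N-1-\dim\operatorname{supp}(\mF|_{V_0}).
\end{equation}

\paragraph{Descent.}
If a continuous surjection $Y\to U$ has local sections, then the homotopy colimit of the simplicial space of fiber powers $Y\times_U\cdots\times_UY$ is weakly equivalent to $U$~\cite[\S4]{di}.

\paragraph{Semialgebraic chains.}
Stokes' theorem holds for semialgebraic chains~\cite{hardt}. A $q$-dimensional semialgebraic set has $q$-volume $\Oh(T^q)$ in a ball of radius $T$, uniformly in semialgebraic families~\cite[Chapter 5]{yc}.

\subsection{A \L{}ojasiewicz Inequality in Low Codimension}
The next lemma adapts the degree estimate of~\cite[\S3]{el}.

\begin{lemma}\label{lem:loj}
Let $Y\subseteq\proj^{n_1}\times\proj^{n_2}$ be an irreducible projective variety whose part $Y^\circ$ over $\C^{n_1}$ is non-empty. Let $\alpha,\beta$ be the two hyperplane classes, and assume $\alpha^i\beta^j\cdot Y\le\Lambda$ whenever $i+j=\dim Y$. Let $G$ be a polynomial map on $\C^{n_1}$ of degree at most $d$, where $d\ge1$, without zeros on $Y^\circ$. Then for each $q\ge0$ there is a closed subvariety $\Sigma\subseteq Y$ of codimension $>q$ such that, near each point of $Y\setminus\Sigma$,
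$$
|G(z)|\ge c\,\br z^{\,d-\Lambda d^q}\quad\text{on}\quad Y^\circ.
$$
\end{lemma}
\begin{proof}
Homogenize the components of $G$ to degree $d$ with the variable $t$. Let $\nu\colon Y'\to Y$ be the normalized blow-up of the ideal they generate, and let $\sum r_PP$ be its exceptional divisor. Then $t$ vanishes on each $P$, and $A:=d\alpha-\sum r_PP$ is base point free and $\nu$-ample.

Suppose that $\nu(P)$ has codimension $j\le q$. Since $\alpha+\beta$ is ample on $Y$, there is a monomial $\Theta$ in $\alpha,\beta$ of degree $\dim Y-j$ with $\Theta\cdot\nu(P)>0$. The general fiber of $P\to\nu(P)$ has dimension $j-1$, so $P\cdot A^{j-1}\Theta\ge1$. As $A,\alpha,\beta$ are nef,
$$
r_P\le r_P\,P\cdot A^{j-1}\Theta\le\big((d\alpha)^j-A^j\big)\Theta\le\Lambda d^q .
$$
Let $\Sigma$ be the union of the $\nu(P)$ of codimension $>q$. Since $Y'$ is normal, $t^{\Lambda d^q}$ lies in the ideal of the exceptional divisor over $Y\setminus\Sigma$. As $\nu$ is proper, $\|t\|^{\Lambda d^q}\le C\|G\|$ holds locally on $Y\setminus\Sigma$ in the Fubini-Study norms. These are $\|t\|=\br z^{-1}$ and $\|G\|=|G(z)|\br z^{-d}$.
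\end{proof}

Take $n_2=0$ and $q=\dim Y$. If $X\subseteq\C^n$ is irreducible of dimension $m$ and degree $D$, and $G$ has no zeros on $X$, we recover the known inequality (cf.~\cite{jel})
\begin{equation}\label{eq:loj}
|G(x)|\ge c\,\br x^{\,d-Dd^m}\quad\text{for all}\quad x\in X.
\end{equation}

\section{Chow Equations}\label{se:chow}
In \S\S\ref{se:chow}--\ref{se:alexander} let $X\subseteq\C^n$ be smooth and irreducible of dimension $m$ and degree $D$, where $1\le m<n$ and $D\ge2$.

The Chow form $\mathrm{Ch}_Y$ of an effective $m$-cycle $Y$ on $\proj^n$ is a polynomial in $m+1$ affine linear forms on $\C^n$, of degree $\deg Y$ in their Pl\"ucker coordinates~\cite[Chapters 3, 4]{gkz}. For $z\in\C^n$ and $\Pi\in\C^{(m+1)\times n}$ put
$$
F_Y(z)(\Pi):=\mathrm{Ch}_Y\big(\Pi(\,\cdot-z)\big).
$$
We regard $F_Y$ as a polynomial map from $\C^n$ to a finite dimensional space of polynomials in $\Pi$. It is defined up to a scalar, has degree at most $\deg Y$, and is multiplicative in $Y$.

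Let $Y$ be irreducible. If $Y$ lies at infinity, then $F_Y$ is a non-zero constant. Otherwise, for general $\Pi$, the function $F_Y(\cdot)(\Pi)$ is the pull-back of a reduced equation of the hypersurface $\Pi(Y\cap\C^n)$, which has degree $\deg Y$. Hence for every cycle $Y$ the zero set of $F_Y$ is $|Y|\cap\C^n$, and $\deg F_Y$ is the degree of the part of $Y$ not contained in the hyperplane at infinity.

Set $F:=F_{\overline X}$. For given $x\in X$ and general $\Pi$, the hypersurface $\Pi(X)$ is smooth at $\Pi x$. Thus $\ud F$ has no zeros on $X$. Moreover, the map attached to the rescaled variety $(X-x)/r$ is $z\mapsto F(x+rz)$.

The Chow variety of cycles of degree $D$ is compact. Convergence in it implies convergence of the supports and of the local sheet numbers of projections~\cite{bm}. This gives the next two lemmas.

\begin{lemma}\label{lem:harnack}
For $\zeta\notin X$ and $r:=\dist(\zeta,X)$ we have $\sup_{B(\zeta,2r)}|F|\le C|F(\zeta)|$.
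\end{lemma}
\begin{proof}
The cycles $Y$ of degree $D$ that miss $B(0,1)$ form a compact set. On this set $F_Y(0)\ne0$, so $\sup_{B(0,2)}|F_Y|/|F_Y(0)|$ is continuous and hence bounded. Apply this to the closure of $(X-\zeta)/r$.
\end{proof}

\begin{lemma}\label{lem:graph}
There is $\kappa>0$ such that, with
$$
\rho(x):=\kappa\,|\ud F(x)|\,\br x^{2-D},
$$
the following holds for all $x\in X$. The part of $X$ in
$$
\{x+\xi+\eta\mid\xi\in T_xX,\ \eta\perp T_xX,\ |\xi|,|\eta|<\rho(x)\}
$$
is the graph $\eta=\varphi_x(\xi)$ of a holomorphic map on $\{|\xi|<\rho(x)\}$, and
\begin{equation}\label{eq:graph}
|\varphi_x(\xi)|\le|\xi|^2/\rho(x).
\end{equation}
\end{lemma}
\begin{proof}
Suppose the graph property fails for $\kappa_j\to0$ at points $x_j$, and let $r_j$ be the corresponding radii. Then $r_j\le C\kappa_j\br{x_j}$. The polynomial map
$$
z\mapsto F(x_j+r_jz)\big/\big(r_j|\ud F(x_j)|\big)
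$$
vanishes at 0 and has a linear part of norm 1. Its part of order $i\ge2$ has norm $\Oh(r_j^{i-1}\br{x_j}^{D-i}/|\ud F(x_j)|)=\Oh(\kappa_j)$. Hence a subsequence of the closures of $X_j:=(X-x_j)/r_j$ converges to a cycle $Y$ for which $F_Y$ is linear. The affine part of $Y$ is therefore a linear subspace $T$ with multiplicity one.

For large $j$, the part of $X_j$ in the product of the balls of radius 3 in $T$ and $T^\perp$ is then a one-sheeted cover of the first ball. So it is the graph of a holomorphic map, and these maps tend to zero. It follows that $T_0X_j\to T$, and that $X_j$ has the graph property at 0 with radius 1. This is a contradiction. Inequality~\eqref{eq:graph} is the Schwarz lemma, because $\varphi_x$ vanishes to second order at 0.
\end{proof}

Applying~\eqref{eq:loj} to $\ud F$ gives
\begin{equation}\label{eq:grad}
|\ud F(x)|\ge c\,\br x^{D-1-D^{m+1}},\qquad\rho(x)\ge c\,\br x^{1-D^{m+1}}\qquad(x\in X).
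\end{equation}

\begin{corollary}\label{cor:retract}
For small $\eps$ the tube $U(D^{m+1},\eps)$ retracts onto $X$.
\end{corollary}
\begin{proof}
By~\eqref{eq:graph} we have $\dist(y-x,T_xX)\le|y-x|^2/\rho(x)$ for all $x,y\in X$; for $|y-x|\ge\rho(x)$ this is trivial. Let $z$ lie in the tube, and let $x,y\in X$ both be nearest to $z$. For small $\eps$, \eqref{eq:grad} gives $|z-x|<\rho(x)/2$. Since $z-x\perp T_xX$,
$$
|y-x|^2=2\operatorname{Re}\big((z-x)\cdot\overline{(y-x)}\big)\le2|z-x|\,|y-x|^2/\rho(x),
$$
so $y=x$. The nearest point is thus unique, and hence continuous in $z$.
\end{proof}

We now bound $F$ from below outside an arbitrary tube.

\begin{proposition}\label{prop:outside}
Let $L\ge D$. Then $|F(\zeta)|\ge c\,\br\zeta^{D-K}$ for all $\zeta\notin U(L,\eps)$, where one may take
\begin{enumerate}[(i)]
\item $K=L+D^{m+1}$, or
\item $K=L+\frac Dd\,(Dd^m+nL+1)$ for any integer $d\ge1$.
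\end{enumerate}
\end{proposition}
\begin{proof}
For $x\in X$ put $r_x:=\eps\br x^{1-L}$ and $S(x):=\sup_{B(x,r_x)}|F|$. If $x$ is nearest to $\zeta\notin U(L,\eps)$, then $|\zeta-x|\ge r_x$, so $|F(\zeta)|\ge cS(x)$ by Lemma~\ref{lem:harnack}. Since $\br x\le C\br\zeta$ and $K\ge D$, it suffices to prove $S(x)\ge c\br x^{D-K}$.

Cauchy's estimate gives $S(x)\ge c\,r_x|\ud F(x)|$, so (i) follows from~\eqref{eq:grad}.

For (ii) let $\mathfrak a$ be the ideal sheaf on $\proj^n$ generated by the components of $F$ and of $\ud F$, homogenized to degree $D$ and $D-1$, respectively. It is trivial on $\C^n$, and $\mathfrak a(D)$ is globally generated. Put
$$
u(z):=|F(z)|\br z^{-D}+|\ud F(z)|\br z^{1-D}.
$$
By \S\ref{ss:basics}, a basis of the sections of $\mJ(\mathfrak a^{d/D})(d)$ forms a polynomial map $G$ of degree at most $d$ without zeros on $\C^n$, and
$$
\int_{\C^n}|G|^2\,u^{-2d/D}\,\br z^{-2d-2n-2}\,\ud V<\infty .
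$$
On $B(x,r_x/2)$ we have $u\le CS(x)\br x^{L-D}$ by Cauchy's estimate. The mean value inequality for $|G|^2$ on this ball yields
$$
|G(x)|\le C\,\br x^{\,d+nL+1}\big(S(x)\br x^{L-D}\big)^{d/D}.
$$
Comparing this with~\eqref{eq:loj} proves the claim.
\end{proof}

\section{Effective Extension to Tubes}\label{se:tubes}
This section contains the reason why the exponent in Theorem~\ref{thm:main}(ii) is bounded independently of $m$.

\begin{theorem}\label{thm:extension}
Every class in $H^p(X)$ extends to $U(D^{p+2},\eps)$ for some $\eps>0$.
\end{theorem}

We first prove a connectivity statement for diagonals. For $\ell\ge2$ let $Z:=X^\ell\subseteq\C^{n\ell}$, with diagonal $\Delta\simeq X$. For $\bx=(x_1,\ldots,x_\ell)$ put
$$
\delta(\bx):=(x_2-x_1,\ldots,x_\ell-x_1).
$$

\begin{proposition}\label{prop:diagonal}
Let $a\ge0$, $L:=D^{\ell+a}$, and $Z_\eps:=\{\bx\in Z\mid|\delta(\bx)|<\eps\br\bx^{1-L}\}$. Then
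$$
\varinjlim_{\eps\to0}H^a(Z_\eps,\Delta)=0.
$$
\end{proposition}
\begin{proof}
\emph{Step 1: The blow-up.}
The variety $Z$ is irreducible of dimension $N:=\ell m$ and degree $D^\ell$. Let $W\subseteq\proj^{n\ell}\times\proj^{n(\ell-1)-1}$ be the closure of the graph of $\bx\mapsto[\delta(\bx)]$. The components of $\delta$ generate the ideal of $\Delta$ in $Z$. Hence the part $W^\circ$ of $W$ over $\C^{n\ell}$ is the blow-up of $Z$ along $\Delta$. It is smooth, with irreducible exceptional divisor $E^\circ$. Let $E$ be the closure of $E^\circ$ in $W$.

Let $\alpha,\beta$ be the hyperplane classes, $t$ the homogenizing coordinate of the first factor, and $v$ the coordinates of the second. Then $\delta=e\,v$ for a section $e$ of $\Oh_W(\alpha-\beta)$, and
$$
\sum_{i+j=N-1}\operatorname{div}(e)\cdot\alpha^i\beta^j=\alpha^N-\beta^N\le D^\ell.
$$
As $\alpha,\beta$ are nef and $\alpha+\beta$ is ample, this has two consequences:
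\begin{enumerate}[(a)]
\item $\alpha^i\beta^j\cdot E\le D^\ell$ for $i+j=N-1$;
\item $e$ has order at most $D^\ell$ along each prime divisor of the normalization of~$W$.
\end{enumerate}

\emph{Step 2: A perverse sheaf.}
Over $W^\circ$, the quotient $g:=e/t^L$ is a section of $\mL:=\Oh_W((1-L)\alpha-\beta)$ with zero set $E^\circ$ and norm
$$
\|g\|=|\delta(\bx)|\,\br\bx^{L-1}.
$$
Let $V$ be the normalization of the closure of its graph in the total space of $\mL$. Then $W^\circ=V\setminus\{t=0\}$, the section $g$ extends to $V$, and $\|g\|$ is a proper function on $V$. The set $V_0:=\{g=0\}\subseteq V$ is compact, of pure dimension $N-1$, and finite over $W$.

Each component of $V_0$ therefore defines the same valuation as a prime divisor of the normalization of $W$. If $t$ vanished on it, then (b) would give $\operatorname{ord}g\le D^\ell-L\le0$, which is absurd. Thus $V_0$ is the closure of $E^\circ$ in $V$, and it is finite over $E$.

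Consider the inclusions $j'\colon W^\circ\setminus E^\circ\to W^\circ$ and $j\colon W^\circ\to V$, and put $\mF:=Rj_*j'_!\C$. Then $\mF[N]$ is perverse by \S\ref{ss:top}. For open $\Omega\subseteq V$ we have
$$
H^\bullet(\Omega,\mF)=H^\bullet(\Omega\cap W^\circ,\Omega\cap E^\circ).
$$
The sets $\{\|g\|<\eps\}$ form a basis of neighborhoods of $V_0$, and blowing up $\Delta$ does not change cohomology relative to $\Delta$. Hence
\begin{equation}\label{eq:limit}
\varinjlim_\eps H^a(Z_\eps,\Delta)=H^a(V_0,\mF|_{V_0}).
\end{equation}

By (a) we may apply Lemma~\ref{lem:loj} to $E$, with $G(\bx):=\ud F(x_1)$, $d:=D-1$, $\Lambda:=D^\ell$, and $q:=a$. We obtain $\Sigma\subseteq E$ of codimension $>a$ such that the continuous function
$$
\psi:=\rho(x_1)\br{x_1}^{L-1}\quad\text{on}\quad W^\circ
$$
has a positive lower bound on $E^\circ$ near each point of $E\setminus\Sigma$. We will show that $\mF|_{V_0}$ is supported over $\Sigma$. Its support is then empty or of dimension at most $N-2-a$, and the proposition follows from~\eqref{eq:perverse} and~\eqref{eq:limit}.

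\emph{Step 3: Vanishing of the stalks.}
Let $w\in V_0$ have image $\bar w\in E\setminus\Sigma$. Choose $c>0$ and a neighborhood $O$ of $\bar w$ in $W$ with $\psi>c$ on $O\cap E^\circ$.

Let $y\in W^\circ$ be a point near $w$, lying over $\bx$, and assume $\psi(y)\ge c$. Then
\begin{equation}\label{eq:small}
|\delta(\bx)|\le\|g(y)\|\,\rho(x_1)/c,
\end{equation}
and $\|g(y)\|$ is small. By Lemma~\ref{lem:graph} we can write $x_i=x_1+\xi_i+\varphi_{x_1}(\xi_i)$ with $\xi_i\in T_{x_1}X$. For $0\le s\le1$ replace each $x_i$ by
$$
x_1+s\xi_i+\varphi_{x_1}(s\xi_i).
$$
This homotopy lifts continuously to a homotopy $h_s$ on the blow-up, where $h_0(y)\in E^\circ$ is the normal direction $[\xi_2:\cdots:\xi_\ell]$ at $x_1$. It fixes $E^\circ$, preserves $x_1$ and hence $\psi$, and satisfies $h_1=\mathrm{id}$.

By~\eqref{eq:graph} and~\eqref{eq:small}, both $\bx$ and the direction $[v]$ move by $\Oh(\|g(y)\|)$, and $\|g(h_sy)\|=\Oh(\|g(y)\|)$. So as $y\to w$, the points $h_s(y)$ tend to the image of $w$ in the total space of $\mL$, uniformly in $s$. The normalization map is finite and the path $h_s(y)$ ends at $y$. Therefore
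\begin{equation}\label{eq:uniform}
h_s(y)\to w\ \text{ in }V,\ \text{ uniformly in }s,\quad\text{as }y\to w\text{ with }\psi(y)\ge c.
\end{equation}

In particular, for such $y$ close to $w$ we have $h_0(y)\in O\cap E^\circ$, so that $\psi(y)=\psi(h_0y)>c$. Thus $\psi$ omits the value $c$ on $\Omega\cap W^\circ$ for a small connected neighborhood $\Omega$ of $w$ lying over $O$. The set $\Omega\cap W^\circ$ is connected because $V$ is normal, and it meets $E^\circ$ by Step 2. Hence $\psi>c$ on all of $\Omega\cap W^\circ$, and the assumption $\psi(y)\ge c$ holds automatically near $w$.

By~\eqref{eq:uniform}, every neighborhood $\Omega_1$ of $w$ now contains a neighborhood $\Omega_2$ such that the inclusion of pairs
$$
(\Omega_2\cap W^\circ,\Omega_2\cap E^\circ)\longrightarrow(\Omega_1\cap W^\circ,\Omega_1\cap E^\circ)
$$
is homotopic to a map into $\Omega_1\cap E^\circ$. It therefore induces zero in cohomology, which proves $\mF_w=0$.
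\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Put $L:=D^{p+2}$, $B_x:=B(x,\eps\br x^{1-L})$, and $U_\eps:=U(L,\eps)$. The projection
$$
Y:=\{(z,x)\in\C^n\times X\mid z\in B_x\}\longrightarrow U_\eps
$$
is surjective and has local sections. Its $\ell$-fold fiber power projects onto
$$
T^\ell_\eps:=\{\bx\in X^\ell\mid B_{x_1}\cap\cdots\cap B_{x_\ell}\ne\emptyset\}.
$$
The fiber power is open in $\C^n\times T^\ell_\eps$ and has non-empty convex fibers. So this projection has a section, by a partition of unity, and is a homotopy equivalence. These maps are compatible with the simplicial structure and with the diagonal embeddings of $X$. By descent we obtain a first quadrant spectral sequence
$$
E_1^{\ell-1,a}=H^a(T^\ell_\eps,\Delta)\quad\Rightarrow\quad H^{\ell-1+a}(U_\eps,X),
$$
which is natural in $\eps$. We pass to the direct limit for $\eps\to0$.

The terms of total degree $p+1$ are those with $\ell+a=p+2$. For $\ell=1$ the term vanishes because $T^1_\eps=X$. For $\ell\ge2$ the families $T^\ell_\eps$ and $Z_\eps$ are mutually cofinal, so the limit vanishes by Proposition~\ref{prop:diagonal}. Hence $\varinjlim H^{p+1}(U_\eps,X)=0$, and $\varinjlim H^p(U_\eps)\to H^p(X)$ is surjective.
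\end{proof}

\section{Effective Alexander Duality}\label{se:alexander}
We now turn extendability of a class into a degree bound.

\begin{theorem}\label{thm:duality}
Let $U\subseteq\C^n$ be an open semialgebraic neighborhood of $X$, and let $K\ge D$ be a real number such that $|F(\zeta)|\ge c\br\zeta^{D-K}$ for all $\zeta\notin U$. Then for $p\ge1$, every class in the image of $H^p(U)\to H^p(X)$ is represented by a polynomial form of degree at most $(2n-1)K$.
\end{theorem}
\begin{proof}
Let $\theta\in H^p(U)$. Alexander duality identifies $H^p(U)$ with the Borel-Moore homology of $\C^n\setminus U$ in dimension $2n-1-p$. Triangulating, we find a semialgebraic cycle $\Gamma$ of this dimension in $\C^n\setminus U$, possibly unbounded, such that
$$
\theta(\gamma)=\operatorname{lk}(\Gamma,\gamma)\quad\text{for all compact $p$-cycles $\gamma$ in $X$}.
$$
For large $T$, the chain $\Gamma_T:=\Gamma\cap B(0,T)$ has mass $\Oh(T^{2n-1-p})$, and $\partial\Gamma_T$ has mass $\Oh(T^{2n-2-p})$.

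\emph{Step 1: The kernel.}
On the quadric $Q:=\{(s,v)\in\C^{2n}\mid s\cdot v=1\}$, where $s\cdot v=\sum s_jv_j$, consider
$$
\Phi:=(2\pi i)^{-n}\,\sigma\wedge(\ud\sigma)^{n-1},\qquad\sigma:=\sum_js_j\,\ud v_j .
$$
This form is holomorphic of top degree on $Q$, hence closed on $Q$. Its pull-back under $s=\bar v/|v|^2$ is the Bochner-Martinelli form.

Write the components of $F$ in an orthonormal basis as $F_i$, and choose polynomial vectors $b_i$ of degree at most $D-1$ with
$$
F_i(\zeta)-F_i(x)=b_i(\zeta,x)\cdot(\zeta-x).
$$
Let $\chi$ be a smooth function which is 1 on $[0,1]$ and 0 on $[2,\infty)$. For $R\ge1$, $\zeta\notin X$, and $x\in B(0,R/2)$ put
$$
s_R(\zeta,x):=\chi\Big(\frac{|\zeta|}R\Big)\frac{\sum_i\overline{F_i(\zeta)}\,b_i(\zeta,x)}{|F(\zeta)|^2}
+\Big(1-\chi\Big(\frac{|\zeta|}R\Big)\Big)\frac{\bar\zeta}{\bar\zeta\cdot(\zeta-x)} .
$$
This map is holomorphic in $x$, and $s_R\cdot(\zeta-x)=1$ if $x\in X$. Let $\Phi_R$ be obtained by substituting $s=s_R$ and $v=\zeta-x$ in the formula for $\Phi$. Define
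$$
\omega_R:=\int_{\zeta\in\Gamma}\Phi_R .
$$

\emph{Step 2: Size.}
We have $|\Phi_R|\le C|s_R|\,|\ud s_R|^{n-1}$. Here and in the rest of this step, constants do not depend on $R$. For $\zeta\in\Gamma$ with $|\zeta|\le2R$ the hypothesis gives $|F(\zeta)|\ge cR^{D-K}$. Hence $|s_R|\le CR^{K-1}$ and $|\ud s_R|\le CR^{2K-2}$, so that $|\Phi_R|\le CR^{(2n-1)(K-1)}$. For $|\zeta|\ge2R$ we have $|s_R|\le C|\zeta|^{-1}$ and $|\ud s_R|\le C|\zeta|^{-2}$, so that $|\Phi_R|\le C|\zeta|^{1-2n}$. The latter is integrable over this part of $\Gamma$ because $p\ge1$. Thus $\omega_R$ is a holomorphic $p$-form on $B(0,R/2)$, and
\begin{equation}\label{eq:size}
|\omega_R|\le CR^{(2n-1)K-p}.
\end{equation}

\emph{Step 3: Periods.}
Fix $R$ and a smooth $p$-cycle $\gamma$ in $X\cap B(0,R/2)$. On $\Gamma\times\gamma$, the linear homotopy from $s_R$ to $\bar v/|v|^2$ stays in $Q$. Apply Stokes' theorem to $[0,1]\times\Gamma_T\times\gamma$. On $[0,1]\times\partial\Gamma_T\times\gamma$ the integrand is $\Oh(T^{2-2n})$, so this boundary term is $\Oh(T^{-p})$. Letting $T\to\infty$, we may thus replace $\Phi_R$ by the Bochner-Martinelli form in $\int_{\Gamma\times\gamma}\Phi_R$.

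The resulting integral is the linking number. Indeed, write $\gamma=\partial\gamma'$ with a chain $\gamma'$ in $\C^n$ transverse to $\Gamma$, and apply Stokes' theorem to $\Gamma_T\times\gamma'$. Each intersection point contributes its intersection number, and the term over $\partial\Gamma_T$ is $\Oh(T^{-p-1})$. After adjusting a sign that depends only on $n$ and $p$, we get
\begin{equation}\label{eq:periods}
\int_\gamma\omega_R=\theta(\gamma).
\end{equation}

\emph{Step 4: Truncation.}
Let $\mathcal P$ be the space of polynomial $p$-forms of degree at most $(2n-1)K$. Let $\omega_R'\in\mathcal P$ consist of the Taylor terms of $\omega_R$ at 0 whose coefficients have degree $j\le(2n-1)K-p$. By~\eqref{eq:size} and Cauchy's estimate, on a fixed ball $B(0,r)$ we have
$$
|\omega_R-\omega'_R|\le CR^{(2n-1)K-p}\sum_{j>(2n-1)K-p}(2r/R)^j\longrightarrow0\qquad(R\to\infty).
$$
Together with~\eqref{eq:periods} this gives $\int_\gamma\omega_R'\to\theta(\gamma)$ for every smooth $p$-cycle $\gamma$ in $X$. The functions $\gamma\mapsto\int_\gamma\omega$ with $\omega\in\mathcal P$ form a finite dimensional vector space, which is closed under pointwise limits. So some $\omega\in\mathcal P$ satisfies $\int_\gamma\omega=\theta(\gamma)$ for all $\gamma$. Taking boundaries for $\gamma$ shows that $\omega|_X$ is closed. Hence it represents $\theta|_X$.
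\end{proof}

\section{Lower Bounds}
We use the polynomials of Masser and Philippon (see~\cite{brow}) to produce very small cycles which are not homologous to zero.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Taking the product with an affine space changes neither $\deg X$ nor $\deg(\Hdr^p(X))$. It therefore suffices to construct, for each $m\ge1$, an example with $\deg(\Hdr^p(X))\ge N:=d^{m+1}$ for both $p=m-1$ and $p=m$.

Let $V:=\{st=1\}\subseteq\C^{m+2}$, with coordinates $s,t,y_1,\ldots,y_m$. Put $y_0:=t$ and
$$
f_0:=y_m^d,\qquad f_i:=y_i-y_{i-1}^d\quad(1\le i\le m).
$$
These have no common zero on $V$, so they define a morphism $f\colon V\to\proj^m$. Let $Y=\{A=0\}\subseteq\proj^m$ be a general cubic, and $X:=f^{-1}(Y)$. By the theorems of Bertini and B\'ezout, $X$ is smooth of pure dimension $m$ and degree at most $6d$.

The primitive part of $H^{m-1}(Y)$ has dimension $(2^{m+1}-2(-1)^m)/3>0$, and it injects into the cohomology of $Y^\circ:=\{w\in\C^m\mid A(1,w)=0\}$. So there are an $(m-1)$-cycle $\gamma$ in $Y^\circ$ and a class $\theta\in H^{m-1}(Y)$ with $\theta(\gamma)=1$. For $m=1$ we take $\gamma$ to be a difference of two points.

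On $V$ we use the coordinates $t$ and $w_i:=f_i/t^N$, $1\le i\le m$. From $y_i=y_{i-1}^d+t^Nw_i$ and $N>d^m$ we get $f_0=t^Nq(t,w)$, where $q$ is a polynomial with $q(0,w)=1$. Thus
$$
X=\{(t,w)\mid A(q(t,w),w)=0,\ t\ne0\},\qquad f=[q:w].
$$
This family has the smooth fiber $Y^\circ$ at $t=0$. Hence $\gamma=\gamma_0$ moves in a smooth family of cycles $\gamma_t$ for small $|t|$. Let $\Gamma_\tau$ be the $m$-cycle swept out by the $\gamma_t$ with $|t|=\tau$. For small $t\ne0$ and $\tau>0$, the class $f^*\theta$ has period 1 on $\gamma_t$, and the class $\frac{\ud t}{2\pi it}\wedge f^*\theta$ has period $\pm1$ on $\Gamma_\tau$.

Now let $\omega$ be a polynomial form in $s,t,y$ of degree $k<N$. Substitute $s=1/t$ and express $y$ as a polynomial in $t,f_1,\ldots,f_m$. The terms that involve only $t$ and $\ud t$ have period zero on $\gamma_t$ and on $\Gamma_\tau$. Every other term contains a factor $f_i=t^Nw_i$ or $\ud f_i=t^N(\ud w_i+Nw_i\,\ud t/t)$. Its coefficients with respect to $\ud t/t$ and the $\ud w_i$ are thus $\Oh(|t|^{N-k})$ for bounded $w$. So the periods of $\omega$ on $\gamma_t$, respectively $\Gamma_\tau$, tend to zero, and $\omega$ represents neither class.
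\end{proof}

\begin{remark}
The cycle $\gamma_t$ has diameter $\Oh(|t|^N)$ and lies at distance about $1/|t|$ from the origin. It therefore bounds in $U(N,\eps)$ for small $t$. For $m\ge2$ the example is irreducible by Bertini's theorem. So the exponent $p+2$ in Theorem~\ref{thm:extension} is optimal for $1\le p<m$.
\end{remark}

\section{Proof of the Main Theorem}\label{se:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $X$ is defined over a countable algebraically closed field, which embeds into $\C$. The de Rham complex and its degree filtration commute with field extensions, so we may work over $\C$.

We may also assume $n=2m+1$. If $n$ is smaller, we enlarge the ambient space. If $n$ is larger, a general linear projection to $\C^{2m+1}$ is a closed embedding on $X$. It does not increase $\deg X$, and pulling back does not increase the degree of a form.

First let $X$ be irreducible and $p\ge1$. We can assume $D\ge2$, since otherwise $X$ is an affine space. By Corollary~\ref{cor:retract} all classes extend to some $U(D^{m+1},\eps)$. Proposition~\ref{prop:outside}(i) allows $K=2D^{m+1}$, and Theorem~\ref{thm:duality} gives
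\begin{equation}\label{eq:irr1}
\deg(\Hdr^p(X))\le(8m+2)D^{m+1}.
\end{equation}
If $p<m$, put $L:=D^{p+2}$. By Theorem~\ref{thm:extension} each class in $H^p(X)$ extends to some $U(L,\eps)$. We apply Proposition~\ref{prop:outside}(ii) with $d:=\lfloor D^{(p+1)/m}\rfloor$. Then $Dd^m\le L$ and $\frac12D^{(p+1)/m}\le d\le D$, so
$$
K\le(n+3)\,L\,D/d\le(4m+8)\,D^{\,p+3-\frac{p+1}m}.
$$
Theorem~\ref{thm:duality} now gives
\begin{equation}\label{eq:irr2}
\deg(\Hdr^p(X))\le(4m+1)(4m+8)\,D^{\,p+3-\frac{p+1}m}.
\end{equation}
For irreducible $X$ and $p=0$ both bounds are trivial.

In general, the components $X_i$ of $X$ are disjoint, and the right hand sides of~\eqref{eq:irr1} and~\eqref{eq:irr2} increase with $m$ and $D$. So they bound each $\deg(\Hdr^p(X_i))$. In the case of~\eqref{eq:irr2}, components of dimension $p$ are covered by~\eqref{eq:irr1}, and those of smaller dimension do not contribute.

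By~\cite[Propositions 3.1 and 3.2]{sch}, the idempotent $e_i$ of $X_i$ is represented by a polynomial of degree at most
$$
\min\{D^{m+1},\,(n+1)D^2/4\}=\min\{D^{m+1},\,(m+1)D^2/2\}.
$$
If $\omega_i$ represents the restriction of a class to $X_i$, then $\sum_ie_i\omega_i$ represents the class on $X$. Adding $D^{m+1}$ to~\eqref{eq:irr1} proves (i). Adding $(m+1)D^2/2$ to~\eqref{eq:irr2} proves (ii), because the exponent in~\eqref{eq:irr2} is at least 2 and
$$
(4m+1)(4m+8)+(m+1)/2\le16(m+2)^2.
$$
\end{proof}

\end{document}
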